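# A Short Proof of the Generality of $N$-bit-delay Almost Instantaneous Fixed-to-Variable-Length Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Sugiura, Kamamoto, and Moriya showed that $N$-bit-delay almost instantaneous fixed-to-variable-length (AIFV) codes represent every variable-to-variable-length code decodable with $N$ bits of delay. This paper contributes the following. (i) Proving their theorem by one explicit construction, with no case analysis: the encoder outputs the longest prefix that is already certain, and the mode lists the possible next $N$ bits. (ii) Showing that two conventions implicit in the original proof are necessary, and that the construction succeeds whenever any representation exists. (iii) Obtaining finitely many code trees for every finite-state encoder. (iv) Giving a short proof of the accompanying minimum-delay theorem.

## 1 Introduction

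Lossless compression can become more efficient if the decoder may look ahead. Huffman codes [1] are optimal among instantaneous codes that encode one symbol at a time. Yamamoto *et al.* [2] obtained shorter expected lengths with AIFV codes, which switch between two code trees and allow two bits of decoding delay. Hu *et al.* [3] extended the scheme to $m$ trees and $m$ bits.

These schemes cover only some of the codes available under a given delay. Sugiura, Kamamoto, and Moriya [4] therefore introduced $N$-bit-delay AIFV codes. Their main result, the generality theorem [4, Theorem 3], states that this class represents every variable-to-variable-length (VV) code decodable with an $N$-bit delay. It justifies restricting the search for optimal codes to this class [5].

The proof in [4] starts from an arbitrary division of the output into leading and following codewords. The divisions for different source sequences need not fit together, so the proof revises them in three cases before building trees. This paper aims to remove that stage. We define the trees from the code itself, using longest common prefixes as in the minimization of transducers [6, 7]. The leading and following codewords then serve only to verify the result.

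Section 2 gives the definitions. Section 3 presents the construction, proves the generality theorem, and examines its hypotheses. Section 4 treats the minimum-delay theorem, and Section 5 compares the arguments with earlier work. The proof of the generality theorem is complete in Sections 3.1 and 3.2 and uses no outside result.

## 2 Preliminaries

### 2.1 Notations

- $\mathbb{A}_M$: The source alphabet, of size $M$.
- $\mathbb{S}_M$: The set of finite source sequences, including the empty one $\epsilon$.
- $\mathbb{W}$: The set of finite binary strings, including the empty one $\lambda$.
- $|w|$: The length of $w$.
- $u\preceq w$: $u$ is a prefix of $w$. In this case, $u\oslash w$ is $w$ with that prefix removed.
- $u\parallel w$: $u$ and $w$ are comparable, that is, $u\preceq w$ or $w\preceq u$. For sets, $X\nparallel Y$ means that no member of $X$ is comparable with a member of $Y$.
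- $uX$, $u\oslash X$: The results of attaching or removing the prefix $u$ in every member of $X$.
- $f_{\rm cmn}(X)$: The longest common prefix of a non-empty set $X\subseteq\mathbb{W}$.
- $\mathrm{cut}_n(w)$: The first $n$ bits of $w$, or all of $w$ if $|w|<n$.

### 2.2 $N$-bit-delay AIFV codes

A code tree $T_k$ assigns to each $a\in\mathbb{A}_M$ a codeword $\mathrm{Cword}_k(a)\in\mathbb{W}$ and the index $\mathrm{Point}_k(a)$ of the next tree. It also carries a non-empty set $\mathrm{Mode}_k\subseteq\mathbb{W}$, its *mode*. A *code-tree set* is a family of trees, closed under the pointers, all reachable from an initial tree $T_0$.

We allow countably many trees. The class is introduced in [4] with finitely many, but the proof of generality there uses one tree for each source sequence. Section 3.4 shows that infinite sets cannot be avoided.

**Procedure 1 (Encoding [4]).** Define the current tree $k(s)$ and the accumulated output $C(s)$ by $k(\epsilon)=0$, $C(\epsilon)=\lambda$, and
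$$k(sa)=\mathrm{Point}_{k(s)}(a),\qquad C(sa)=C(s)\,\mathrm{Cword}_{k(s)}(a).$$
To encode $s$, output $C(s)$ followed by a member of $\mathrm{Mode}_{k(s)}$, called the *termination codeword*.

We say that the set *gives* $V:\mathbb{S}_M\to\mathbb{W}$ if $V(s)\in C(s)\,\mathrm{Mode}_{k(s)}$ for every $s$. The *expanded codewords* of $T_k$ are
$$\mathrm{Expand}_k(a)=\mathrm{Cword}_k(a)\,\mathrm{Mode}_{\mathrm{Point}_k(a)},\qquad \mathrm{Expands}_k=\bigcup_{a}\mathrm{Expand}_k(a).$$

**Rule 1 (Decodability constraints [4]).** For every $k$:

a. $\mathrm{Expand}_k(a)\nparallel\mathrm{Expand}_k(a')$ whenever $a\neq a'$.

b. Every member of $\mathrm{Expands}_k$ has a prefix in $\mathrm{Mode}_k$.

**Definition 1 ($N$-bit-delay AIFV code [4]).** A code-tree set that satisfies Rule 1 and whose modes contain only strings of at most $N$ bits.

The decoder is told the number of source symbols. In $T_k$, it finds the symbol $a$ for which a member of $\mathrm{Expand}_k(a)$ begins the remaining input. It then consumes $\mathrm{Cword}_k(a)$ and moves to the tree $\mathrm{Point}_k(a)$.

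### 2.3 Decoding delay for general codes

A uniquely encodable VV code is a map $V:\mathbb{S}_M\to\mathbb{W}$.

**Definition 2 (Decodability with an $N$-bit delay [4, Section 2.3]).** There are *leading codewords* $L(s)$, with $L(\epsilon)=\lambda$, and *following codewords* $F(s|t)$ such that, for all $s,s',t,t'\in\mathbb{S}_M$,
$$L(s)F(s|t)\preceq V(st),\qquad |F(s|t)|\le N, \tag{1}$$
$$L(s)F(s|t)\nparallel L(s')F(s'|t')\quad\text{if } s\neq s' \text{ and } |s|=|s'|. \tag{2}$$

The proof in [4] also takes the following codeword at the end of a message to be the whole remaining output [4, Eq. (3)]:
$$L(s)F(s|\epsilon)=V(s)\quad\text{for all } s. \tag{3}$$
We call this the *termination condition*. It is adopted there as a normalization, but together with the length bound in Eq. (1) it is a real restriction (Section 3.3). We therefore treat codes both with and without it.

## 3 Direct construction of code trees

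### 3.1 Basic structure

Given $V$ and $N$, put $P(\epsilon)=\lambda$ and
$$P(s)=f_{\rm cmn}(\{V(st)\mid t\in\mathbb{S}_M\})\qquad(s\ne\epsilon).$$
Every continuation of $sa$ is a continuation of $s$, so $P(s)\preceq P(sa)$. Next, cut each encoded continuation $N$ bits after $P(s)$:
$$H(s|t)=\mathrm{cut}_{|P(s)|+N}(V(st)).$$
We index the trees by the countable set $\mathbb{S}_M$, take $T_\epsilon$ as the initial tree, and define
$$\begin{aligned}
\mathrm{Cword}_s(a)&=P(s)\oslash P(sa),\\
\mathrm{Point}_s(a)&=sa,\\
\mathrm{Mode}_s&=P(s)\oslash\{H(s|t)\mid t\in\mathbb{S}_M\}.
\end{aligned}\tag{4}$$

For example, let $V$ parse its input by $aa\mapsto 0$, $ab\mapsto 10$, $b\mapsto 11$, and encode a final unmatched $a$ as $0$. For $N=2$, Eq. (4) produces only copies of the following two trees.

| Tree | Mode | Codeword and next tree for $a$ | Codeword and next tree for $b$ |
|---|---|---|---|
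| $T_\epsilon$ | $\{\lambda,0,00,01,10,11\}$ | $\lambda$, $T_a$ | $11$, $T_\epsilon$ |
| $T_a$ | $\{0,00,01,10\}$ | $0$, $T_\epsilon$ | $10$, $T_\epsilon$ |

Note that Rule 1 does not require the modes to be prefix-free.

### 3.2 Generality

**Theorem 1 (Generality).** *If $V$ is decodable with an $N$-bit delay, the trees in Eq. (4) form an $N$-bit-delay AIFV code that encodes each $s$ as a prefix of $V(s)$. Under the termination condition, it gives exactly $V(s)$ for every $s\in\mathbb{S}_M$.*

*Proof:* The modes are non-empty and their members have at most $N$ bits. By Eq. (4),
$$P(s)\,\mathrm{Mode}_s=\{H(s|t)\mid t\in\mathbb{S}_M\},\qquad P(s)\,\mathrm{Expand}_s(a)=\{H(sa|t)\mid t\in\mathbb{S}_M\}.$$
A shared prefix does not affect prefix relations, so we may check Rule 1 on these sets. Since $L(s)$ is a common prefix of all $V(st)$, and $L(\epsilon)=\lambda$, we have $|L(s)|\le|P(s)|$. Hence Eq. (1) gives
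$$L(s)F(s|t)\preceq H(s|t)\preceq V(st). \tag{5}$$

[Rule 1 a] For $a\neq a'$, the strings $H(sa|t)$ and $H(sa'|t')$ have incomparable prefixes by Eqs. (5) and (2). They are therefore incomparable.

[Rule 1 b] Both $H(s|at)$ and $H(sa|t)$ are cuts of $V(sat)$, and $|P(s)|\le|P(sa)|$. Thus $H(s|at)\preceq H(sa|t)$.

[Output] On input $s$, the encoder outputs $P(s)$ and reaches $T_s$. The termination codeword $P(s)\oslash H(s|\epsilon)$ completes the output to $H(s|\epsilon)$. By Eq. (5), this is a prefix of $V(s)$, and it equals $V(s)$ under Eq. (3). $\blacksquare$

**Remark (Codes without the termination condition).** Such codes can also be reproduced exactly, with the same look-ahead. Add the single termination codeword $P(s)\oslash V(s)$ to each $\mathrm{Mode}_s$. It extends an existing member, so every new expanded codeword extends an old one for the same symbol. Both parts of Rule 1 therefore persist. The added strings may exceed $N$ bits, but the decoder never has to test them, because an old expanded codeword matches whenever a new one does.

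### 3.3 Necessity of the termination condition

We now show that Theorem 1 reaches every code that Definition 1 can represent. For a code-tree set, write $X(s)=C(s)\,\mathrm{Mode}_{k(s)}$.

**Lemma 1 (Nesting and separation).** *Under Rule 1:*

a. *Every member of $X(st)$ has a prefix in $X(s)$.*

b. *$X(s)\nparallel X(s')$ if $s\ne s'$ and $|s|=|s'|$.*

*Proof:* We have $X(ra)=C(r)\,\mathrm{Expand}_{k(r)}(a)$ for every $r\in\mathbb{S}_M$. Part a follows by applying Rule 1 b once for each symbol of $t$. For part b, write $s=rat$ and $s'=ra't'$ with $a\neq a'$. By part a, the members of $X(s)$ and $X(s')$ extend members of $X(ra)$ and $X(ra')$, which are incomparable by Rule 1 a. $\blacksquare$

**Theorem 2 (Converse).** *If some $N$-bit-delay AIFV code gives $V$, then $V$ has leading and following codewords satisfying Eqs. (1)–(3). In particular, the trees in Eq. (4) also give $V$.*

*Proof:* Put $L(s)=C(s)$. Since $V(st)\in X(st)$, Lemma 1 a provides $F(s|t)\in\mathrm{Mode}_{k(s)}$ satisfying Eq. (1). For $t=\epsilon$, choose the termination codeword itself, which gives Eq. (3). Lemma 1 b gives Eq. (2). $\blacksquare$

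Eqs. (1) and (2) alone do not suffice for exact representation under Definition 1. Take $\mathbb{A}_2=\{0,1\}$ and $V(s)=s\,0^{N+1}$. This code is injective and satisfies both equations with $L(s)=s$ and $F(s|t)=\lambda$. In any code-tree set giving $V$, however, $C(s)$ is a common prefix of $V(s0)$ and $V(s1)$. Hence $|C(s)|\le|s|$, and the termination codeword needs at least $N+1$ bits.

### 3.4 Number of code trees

Infinite code-tree sets are also necessary. For an infinite binary sequence $z$, let $V_z(s)$ be the bitwise sum modulo 2 of $s\in\{0,1\}^*$ and the first $|s|$ bits of $z$. These uncountably many codes satisfy Eqs. (1)–(3) with $N=0$. There are only countably many finite $0$-bit-delay AIFV codes, and each gives a single map.

For the usual VV codes, however, the construction is finite. A *$K$-state encoder* starts in a fixed one of $K$ states. On each source symbol, it outputs a string and changes state, both according to that symbol and the current state. At the end, it outputs a string determined by its last state. Codes with a finite parsing dictionary, such as extended Huffman codes, have this form once a final codeword is fixed for each incomplete phrase.

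**Theorem 3 (Finite representation).** *If the code $V$ in Theorem 1 has a $K$-state encoder, the trees in Eq. (4) can be merged into at most $K+1$ trees without changing any codeword, mode, or output.*

*Proof:* Put $R_s(t)=P(s)\oslash V(st)$. Then
$$\mathrm{Mode}_s=\{\mathrm{cut}_N(R_s(t))\mid t\in\mathbb{S}_M\},\qquad \mathrm{Cword}_s(a)=f_{\rm cmn}(\{R_s(at)\mid t\in\mathbb{S}_M\}).$$
The termination codeword is $\mathrm{cut}_N(R_s(\epsilon))$, and $R_{sa}(t)=\mathrm{Cword}_s(a)\oslash R_s(at)$. Trees with the same function $R_s$ can therefore be merged.

Suppose the encoder has output $u$ and reached the state $q$ after reading $s\neq\epsilon$. Then $V(st)=u\,G_q(t)$ for a function $G_q$ depending only on $q$. Thus $R_s(t)=f_{\rm cmn}(G_q(\mathbb{S}_M))\oslash G_q(t)$. Counting $R_\epsilon$, there are at most $K+1$ such functions. $\blacksquare$

## 4 Minimum delay of code-tree modes

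### 4.1 Basic modes

The longest argument in [4] concerns the shortening of modes. We recall its definitions. In this section, all code-tree sets are finite, as in [4], although their modes may be infinite.

- $F_{\rm red}(X)$: The prefix-minimal strings $p$ such that every extension of $p$ is comparable with some member of $X$.
- *Full code-tree set*: One with $\mathrm{Mode}_0=\{\lambda\}$ and $F_{\rm red}(\mathrm{Mode}_k)=F_{\rm red}(\mathrm{Expands}_k)$ for all $k$.
- *Delay of a code-tree set*: The supremum of the lengths of those mode members that are prefixes of expanded codewords of the same tree.
- $\{T_k\}\sim\{T'_k\}$: Both sets satisfy Rule 1, and for each source sequence their outputs can be made equal by truncating the termination codewords. In particular, $C(s)\parallel C'(s)$ for all $s$.

**Procedure 2 (Conversion to basic modes [4]).** Put $f_k=f_{\rm cmn}(\mathrm{Mode}_k)$. Keep the pointers, and define $\tilde T_k$ by
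$$\widetilde{\mathrm{Mode}}_k=f_k\oslash F_{\rm red}(\mathrm{Mode}_k),\qquad \widetilde{\mathrm{Cword}}_k(a)=f_k\oslash\bigl(\mathrm{Cword}_k(a)\,f_{\mathrm{Point}_k(a)}\bigr).$$

The following are Theorems 4 and 5 of [4].

**Theorem 4 (Equivalence).** *If $\{T_k\}$ satisfies Rule 1 and $\mathrm{Mode}_0=\{\lambda\}$, then $\{\tilde T_k\}$ is well defined and $\{\tilde T_k\}\sim\{T_k\}$.*

**Theorem 5 (Minimum delay).** *If $\{T_k\}$ is also full, no $\{T'_k\}\sim\{T_k\}$ has a smaller delay than $\{\tilde T_k\}$.*

### 4.2 Representation of modes by infinite sequences

Let $\Omega$ be the space of infinite binary sequences with the product topology. Write $[X]$ for the open set of sequences having a prefix in $X$, and $[p]$ for the cylinder $[\{p\}]$.

By its definition, $F_{\rm red}(X)$ lists the maximal cylinders contained in the closure $\overline{[X]}$. Hence $[X]\subseteq[F_{\rm red}(X)]\subseteq\overline{[X]}$, so $F_{\rm red}(X)$ determines $\overline{[X]}$. Put $U_k=\overline{[\mathrm{Mode}_k]}$. The longest common prefix of the sequences in $U_k$ is $f_k$.

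*Proof of Theorem 4:* Fix $k$, and put
$$E_a=\overline{[\mathrm{Expand}_k(a)]}=\mathrm{Cword}_k(a)\,U_{\mathrm{Point}_k(a)}.$$
Rule 1 b gives $E_a\subseteq U_k\subseteq[f_k]$, so both removals of $f_k$ in Procedure 2 are possible.

With $f_k$ restored, an expanded codeword of $\tilde T_k$ for $a$ describes a cylinder in $E_a$. This cylinder lies in a maximal cylinder of $U_k$, which proves Rule 1 b. For $a\ne a'$, the sets $E_a$ and $E_{a'}$ are closures of disjoint open sets and so contain no common cylinder. This proves Rule 1 a.

Finally, $f_0=\lambda$, so the new codewords concatenate to $\tilde C(s)=C(s)f_{k(s)}$. Truncating the old termination codeword to $f_{k(s)}$ and the new one to $\lambda$ makes the outputs equal. $\blacksquare$

*Proof of Theorem 5:* Put $I(s)=C(s)\,U_{k(s)}$. Fullness gives
$$I(\epsilon)=\Omega,\qquad I(s)=\bigcup_a I(sa). \tag{6}$$
If $M=1$, every $I(s)$ is $\Omega$, every new mode is $\{\lambda\}$, and the delay is zero. Assume $M\geq2$.

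Let $\{T'_k\}\sim\{T_k\}$ have a finite delay $N$, and delete its mode members longer than $N$ bits. None of them is a prefix of an expanded codeword of its tree, so the modes stay non-empty and Rule 1 still holds. The strings $C'(s)$ are unchanged. Put $J(s)=[X'(s)]$. Membership in $J(s)$ depends only on the first $|C'(s)|+N$ bits. We proceed in three steps.

**a.** *If $s_n$ runs through the prefixes of an infinite source sequence, then $|C(s_n)|$ and $|C'(s_n)|$ tend to infinity.* By Lemma 1, the $M\ge2$ non-empty sets $[X(sa)]$ are disjoint subsets of $[X(s)]$. Hence $[X(s_n)]$ strictly decreases, and the pairs $(C(s_n),k(s_n))$ are all different. There are finitely many trees, so $|C(s_n)|\to\infty$. The same argument applies to $C'$.

**b.** *$I(s)=J(s)$ for every $s$.* Let $\xi\in I(s)$. By Eq. (6), we can extend $s$ one symbol at a time to sequences $s_n$ with $\xi\in I(s_n)$. Choose $\xi_n\in J(s_n)\subseteq J(s)$. Since $C(s_n)\parallel C'(s_n)$, the sequences $\xi$ and $\xi_n$ agree in their first $\min(|C(s_n)|,|C'(s_n)|)$ bits. By step a, this number eventually exceeds $|C'(s)|+N$, so $\xi\in J(s)$.

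Thus $I(s)\subseteq J(s)$. Over the source sequences of any fixed length, the sets $I(s)$ cover $\Omega$ by Eq. (6), while the sets $J(s)$ are disjoint by Lemma 1 b. All the inclusions are therefore equalities.

**c.** *The new modes have at most $N$ bits.* Given $k$, choose $s$ with $k(s)=k$. The longest common prefix of $I(s)$ is $C(s)f_k$, and $I(s)=J(s)\subseteq[C'(s)]$. Hence $|C'(s)|\le|C(s)|+|f_k|$. By step b, membership in $U_k$ then depends only on the first $|f_k|+N$ bits. Its maximal cylinders are thus given by strings of at most that length, and removing $f_k$ leaves at most $N$ bits. $\blacksquare$

## 5 Further discussions

### 5.1 Relationship with earlier proofs

The only earlier proof of the generality theorem known to us is that of [4], from which we keep the idea of one tree per source sequence. That proof needs the relations
$$L(s)\preceq L(sa),\qquad L(s)F(s|at)\preceq L(sa)F(sa|t).$$
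It replaces leading and following codewords in three cases, according to which relations fail, and rechecks decodability and the length bound in each. The replacements also interact, because one leading codeword serves infinitely many continuations. For $P$ and $H$, both relations are immediate: a smaller set has a common prefix at least as long, and a later cut extends an earlier one.

The ingredients have precedents. The prefixes $P(s)$ and the functions $R_s$ are the standard construction of the minimal subsequential transducer [6, 7], and Theorem 3 is the usual finiteness argument for it. Common prefixes also occur in [4], in Procedure 2, where they are applied to trees that already exist. Hashimoto and Iwata [8, 9] describe the delay of a given finite family of code tables through the sets of possible next $N$ output bits. Our modes are the analogous sets for an arbitrary map $V$, with shorter complete outputs retained. What we add is the observation that combining these two devices yields Rule 1 directly.

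For Theorem 5, the proof in [4] aligns the two encoders by adjustment strings and runs an induction with four substeps. The covering argument in step b replaces both. The cylinders it uses are the counterpart of the real intervals in [4, Section 4.3].

### 5.2 Remaining question

Theorem 5 relies on fullness to make the sets $I(s)$ cover $\Omega$. Without fullness, an equivalent code may enlarge its modes by sequences that the encoder never produces. We have not addressed how to minimize the delay in that case.

## 6 Conclusions

We proved the generality of $N$-bit-delay AIFV codes by cutting every encoded continuation $N$ bits after the longest common prefix. The construction depends only on the code and on $N$, succeeds whenever a representation exists, and is finite for finite-state encoders. Viewing the modes as sets of infinite sequences also reduced the minimum-delay theorem to a comparison between a cover and a disjoint family.
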